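\documentclass[preprint,aps,nofootinbib,amsmath,amssymb]{revtex4}
\newcommand{\ord}{{\rm ord}}
\begin{document}

\title{The Minimal Fermion Content of Gauged Lepton Number,\\
Neutrino Masses and Dark Matter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lepton number can be gauged only if new fermions cancel its
anomalies. The smallest set proposed so far contains nine Weyl
fermions in seven multiplets, right-handed neutrinos included. We
prove that the true minimum is eight, assuming only rational lepton
numbers and integer electric charges for colorless fermions. One
vector-like lepton doublet and two vector-like charged singlets, six
multiplets in all, attain it. We classify the minimal solutions
without multiply charged particles, and show that every minimal
solution contains a fractional lepton number. The six-multiplet
solution leads to a renormalizable model with Type-II seesaw neutrino
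masses, no light sterile neutrino and no Majoron. An unbroken $Z_3$
subgroup of the gauge group makes its dark matter stable.
\end{abstract}

\maketitle

\section{Introduction}

Neutrino masses and a dark matter abundance $\Omega h^2\simeq0.12$
\cite{planck} both call for fields beyond the Standard Model (SM). If
neutrinos are Majorana particles, the first of these facts also means
that lepton number $L$ is broken. It is then natural to ask whether
$L$ is a spontaneously broken gauge symmetry \cite{foot,fw,chao}. Its
anomalies must be canceled by new fermions, and those fermions may
have something to do with dark matter.

Chao \cite{chao} canceled the anomalies with two chiral doublets, four
singlets and three right-handed neutrinos. Neutrino masses came from a
Type-II seesaw \cite{typeII} adapted to the gauge symmetry, and dark
matter was protected by an imposed $Z_2$. Later work made the new
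fermions vector-like under the SM \cite{dfw,stv}, reduced the number
of multiplets \cite{fop}, and developed the neutrino and dark sectors
\cite{dfg,ma,carcamo}. The most economical solution known to us is
that of Fileviez P\'erez \cite{fp}. It has a weak triplet, two charged
singlets and a neutral singlet, together with three right-handed
neutrinos. Table~\ref{tab:count} compares these solutions.

\begin{table}[htbp]
\centering
\begin{tabular}{|l|c|c|}
\hline Solution & Multiplets & Weyl fermions\\
\hline Chao \cite{chao} & 9 & 11\\
\hline Vector-like family \cite{dfw,stv} & 9 & 11\\
\hline Fileviez P\'erez, Ohmer and Patel \cite{fop} & 7 & 11\\
\hline Fileviez P\'erez \cite{fp} & 7 & 9\\
\hline This work & 6 & 8 (optimal)\\
\hline
\end{tabular}
\caption{Fermions added to the SM in order to gauge $L$, counting
right-handed neutrinos.}
\label{tab:count}
\end{table}

Two considerations suggest looking at the problem again:
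\begin{itemize}
\item These constructions first remove the cubic and gravitational
anomalies with three right-handed neutrinos, and only then treat the
electroweak anomalies. A Type-II seesaw needs no right-handed
neutrino, so nothing requires this division.
\item Once the division is dropped, the equations are Diophantine and
the hypercharges are unbounded. A lower bound on the number of
fermions cannot then be obtained from a finite scan.
\end{itemize}

In this paper we determine the minimum exactly. Eight Weyl fermions
suffice, and seven or fewer never do, whatever their representations.
If all lepton numbers are integers, the minimum rises to nine. A
minimal theory whose Higgs fields have integer charges therefore has
an unbroken discrete gauge symmetry and a new stable particle. We
build a complete model on one of the minimal solutions.

Several of our ingredients have precedents. Number theory has been
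applied to anomaly equations in Refs.~\cite{bds,nty,cdf}, and $p$-adic
arguments in Ref.~\cite{cgn}. Chang and Ng \cite{changng} used
vector-like doublets and charged singlets in place of right-handed
neutrinos, with family-dependent charges. For $B-L$, fractionally
charged singlets were combined with a Type-II seesaw in
Ref.~\cite{pry}. Stability from a residual gauge symmetry \cite{kw}
has been used for gauged $L$, for example in Ref.~\cite{carcamo}.
What is new here, to our knowledge, is the eight-fermion solutions,
the proof that they are optimal, and the necessity of their fractional
charges.

Section II contains the anomaly analysis and defines the model.
Section III treats symmetry breaking and neutrino masses, Section IV
the precision constraints, and Section V dark matter. Section VI
summarizes the results and their scope.

\section{The Leptonic $U(1)_L$ gauge symmetry}

We take the gauge group $SU(3)_C\times SU(2)_L\times U(1)_Y\times
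U(1)_L$ and write all fermions as left-handed fields, with $Q=T_3+Y$.
Quarks have $L=0$, and the three lepton families have their usual
lepton numbers. The colorless fields of our model are given in
Table~\ref{tab:fields}.

\begin{table}[htbp]
\centering
\begin{tabular}{|c|c|c|c|}
\hline Fields & $SU(2)_L\times U(1)_Y$ & $U(1)_L$ & $3L$ mod $3$\\
\hline $\ell_i$ & $(2,-1/2)$ & $1$ & $0$\\
$e^c_i$ & $(1,1)$ & $-1$ & $0$\\
\hline $\Psi$ & $(2,-1/2)$ & $-8/3$ & $1$\\
$\Psi^c$ & $(2,1/2)$ & $-1/3$ & $2$\\
$F$ & $(1,-1)$ & $-1/3$ & $2$\\
$F^c$ & $(1,1)$ & $-8/3$ & $1$\\
$E$ & $(1,-1)$ & $3$ & $0$\\
$E^c$ & $(1,1)$ & $3$ & $0$\\
\hline $H$ & $(2,1/2)$ & $0$ & $0$\\
$\Delta$ & $(3,1)$ & $-2$ & $0$\\
$\phi_2,\ \phi_3,\ \phi_6$ & $(1,0)$ & $2,\ 3,\ 6$ & $0$\\
$\chi_1,\ \chi_2$ & $(1,0)$ & $2/3,\ 4/3$ & $2,\ 1$\\
\hline
\end{tabular}
\caption{SM leptons, new fermions and scalars. The last column is the
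charge under the residual $Z_3$, which is not imposed separately.}
\label{tab:fields}
\end{table}

To compare this choice with all others, we call a set of new fermions
a \emph{completion} if it cancels all anomalies, its lepton numbers
are rational, and its colorless members have integer electric charges.
Rationality expresses the compactness of $U(1)_L$. The last condition
avoids stable fractionally charged leptons. We do not assume that the
set is colorless or vector-like. Its number of Weyl components is
denoted by $N$.

For colorless multiplets of dimension $n$, hypercharge $Y$ and lepton
number $L$, set $t=n(n^2-1)/6$. Thus $t=0,1,4,10,20,35,56,84$ for
$n=1,\dots,8$. The hypercharge is an integer for odd $n$ and half an
odd integer for even $n$. Including the SM contributions, the
conditions on the new multiplets are
\begin{align}
SU(2)_L^2\,U(1)_L:&\quad \textstyle\sum tL=-3, \label{a}\\
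U(1)_Y^2\,U(1)_L:&\quad \textstyle\sum nY^2L=\frac32, \label{b}\\
U(1)_Y\,U(1)_L^2:&\quad \textstyle\sum nYL^2=0, \label{c}\\
{\rm grav}^2\,U(1)_L:&\quad \textstyle\sum nL=-3, \label{d}\\
U(1)_L^3:&\quad \textstyle\sum nL^3=-3, \label{e}\\
\text{SM anomalies}:&\quad \textstyle\sum tY=\sum nY=\sum nY^3=0.
\label{f}
\end{align}
The global $SU(2)$ anomaly \cite{witten} also requires $\sum t$ to be
even.

The new fermions of Table~\ref{tab:fields} are vector-like under the
SM, so Eq.~(\ref{f}) holds, and $\sum t=2$. The left-hand sides of
Eqs.~(\ref{a})--(\ref{e}) are, in order,
\begin{gather*}
-\tfrac83-\tfrac13=-3,\qquad -\tfrac32-3+6=\tfrac32,\qquad
\left(\tfrac19-\tfrac{64}9\right)+\left(\tfrac{64}9-\tfrac19\right)=0,\\
-6-3+6=-3,\qquad -3\cdot\tfrac{512+1}{27}+54=-3 .
\end{gather*}
They therefore form a completion with $N=8$. Our main result is that
this cannot be improved:
\begin{quote}
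{\bf Theorem.} Every completion has $N\ge8$. Every completion with
$N=8$ contains a fermion of non-integer lepton number.
\end{quote}

The proof takes four steps. We write $\ord_p\,x$ for the exponent of
the prime $p$ in the rational number $x$, and use three elementary
facts.
\begin{itemize}
\item[(i)] Four numbers with vanishing sum and vanishing sum of cubes
form two opposite pairs. Indeed, the sum of cubes equals
$-3(Y_1+Y_2)(Y_1+Y_3)(Y_2+Y_3)$. Three such numbers have the form
$(q,-q,0)$.
\item[(ii)] If two charges have sum $s$ and difference $\delta$, their
squares differ by $s\delta$ and their cubes add up to
$(s^3+3s\delta^2)/4$.
\item[(iii)] If the integer $-c$ is not a square modulo $p$, then
$\ord_p(x^2+cy^2)$ is even for rational $(x,y)\ne(0,0)$. Indeed, for
coprime integers $x,y$ the form is not divisible by $p$.
\end{itemize}

\medskip\noindent{\bf Step 1: the possible representations.}
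Suppose $N\le8$, and add fermions neutral under the whole gauge group
until $N=8$. With at most eight components, the only colored sets free
of the $SU(3)_C^3$ anomaly are ${\bf3}+\bar{\bf3}$ and ${\bf8}$, all
weak singlets. Canceling the $SU(2)_L^2U(1)_L$ anomaly needs a weak
non-singlet. There is room for one only in the first case, and it is
then a single doublet, which has a global anomaly. So all the fermions
are colorless.

Since $\sum t$ is even and nonzero, the dimensions of the weak
non-singlets form one of the lists
\begin{gather*}
\{3\},\ \{4\},\ \{5\},\ \{7\},\ \{8\},\ \{2,2\},\ \{2,6\},\ \{3,3\},\
\{3,4\},\ \{3,5\},\ \{4,4\},\\ \{2,2,3\},\ \{2,2,4\},\ \{2,2,2,2\}.
\end{gather*}
Singlets make up the rest. All but two of the lists can be excluded.
\begin{itemize}
\item For $\{4\}$, $\{8\}$, $\{2,6\}$ and $\{2,2,4\}$, the linear
equations in (\ref{f}) give $Y=0$ to a multiplet of even dimension.
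For $\{3,4\}$ they give $2Y_{(3)}=-5Y_{(4)}$. Neither is compatible
with integer electric charges.
\item For $\{7\}$ and $\{3,5\}$ they force all hypercharges to vanish,
contrary to Eq.~(\ref{b}).
\item For $\{4,4\}$ and $\{2,2,2,2\}$, Eqs.~(\ref{a}) and (\ref{d})
contradict each other.
\item For $\{3,3\}$, the two triplets have opposite hypercharges, and
so do the two singlets. By Eqs.~(\ref{a}) and (\ref{d}), the lepton
numbers in each pair add up to $-3/4$. The left side of Eq.~(\ref{b})
is then not positive.
\item For $\{5\}$, the quintet has $Y=0$ and $L=-3/20$, and the
singlets have $Y=(q,-q,0)$. Equations (\ref{b})--(\ref{d}) give them
$L=(s/2,\,s/2,\,-9/4-s)$ with $s=3/(2q^2)>0$. The left side of
Eq.~(\ref{e}) is then less than $-(9/4)^3<-3$.
\item For $\{2,2,3\}$, let $Y_1,Y_2$ belong to the doublets and $Y_3$
to the triplet. The linear equations in (\ref{f}) give
$Y_1+Y_2=-4Y_3$ and the singlet hypercharge $5Y_3$. The cubic one
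becomes $24Y_1Y_2Y_3=0$. Hence $Y_3=0$ and $Y_{1,2}=\pm k/2$ with $k$
odd. With $u=1/k^2$, Eqs.~(\ref{a})--(\ref{d}) fix the lepton numbers
to be $3u/2$ for both doublets, $-3(1+u)/4$ for the triplet and
$-3(1+5u)/4$ for the singlet. Equation (\ref{e}) reduces to
$6u+21u^2+24u^3=7/9$. The left side increases with $u>0$. It equals
$233/243>7/9$ at $u=1/9$ and is below $0.3$ at $u=1/25$, so no odd $k$
works.
\end{itemize}
Two types remain:
\begin{description}
\item[Type D.] Two doublets and four singlets. The doublets have
$Y=\pm k/2$ with $k$ odd, and $L=(-3\pm d)/2$ for some rational $d$.
\item[Type T.] One triplet, with $Y=0$ and $L=-3/4$, and five
singlets.
\end{description}
If the original completion had $N\le7$, one of these singlets is
completely neutral and can be removed again. The next two steps show
that this is impossible.

\medskip\noindent{\bf Step 2: two doublets and three singlets.}
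By (i), the singlets have $Y=(q,-q,0)$. Let the lepton numbers of the
first two have sum $3\sigma$ and difference $\delta$. Equation
(\ref{d}) gives the third $L=3(1-\sigma)$. Equations (\ref{b}) and
(\ref{c}) give $q\neq0$ and
\begin{equation}
\sigma=\frac{1+k^2}{2q^2},\qquad \delta=\frac{kd}{q\sigma}.
\end{equation}
Using (ii), Eq.~(\ref{e}) becomes
\[
\frac{9d^2}{2(1+k^2)}=-\frac{21}{2}+\frac{27}{4}\sigma^3+27(1-\sigma)^3,
\]
that is,
\begin{equation}
\left(\frac{3d}{q}\right)^2=66\sigma-324\sigma^2+324\sigma^3-81\sigma^4 .
\label{quartD}
\end{equation}
Since $3$ never divides $1+k^2$, we have $\ord_3\,\sigma=-2j$, where
$j=\ord_3\,q\ge0$. The four terms on the right have $\ord_3$ equal to
$1-2j$, $4-4j$, $4-6j$ and $4-8j$.

For $j=0$ their sum has $\ord_3=1$, so it is not a square. For $j\ge1$
the last term has strictly the lowest order, and the sum is
$(9\sigma^2)^2$ times a number congruent to $-1$ modulo $3$. This is
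not a square either.

\medskip\noindent{\bf Step 3: one triplet and four singlets.}
By (i), the singlets have hypercharges $\pm q_1$ and $\pm q_2$, with
$q_1\ge q_2\ge0$. Equation (\ref{d}) lets us write the sums of the
lepton numbers in the two pairs as $3\rho/4$ and $-3(1+\rho)/4$. Call
the differences $\delta_1$ and $\delta_2$. Equations (\ref{b}) and
(\ref{c}) read
\begin{equation}
q_1^2\rho-q_2^2(1+\rho)=2,\qquad q_1\rho\,\delta_1=q_2(1+\rho)\,\delta_2 .
\label{linT}
\end{equation}
The first relation implies $q_1>q_2$ and
\begin{equation}
P\equiv\rho(1+\rho)=\frac{(q_1^2+2)(q_2^2+2)}{(q_1^2-q_2^2)^2}>0 .
\label{P}
\end{equation}
Equation (\ref{e}) is
$144\,[\rho\delta_1^2-(1+\rho)\delta_2^2]=81P-417$. By
Eq.~(\ref{linT}), the bracket equals
$-2(1+\rho)\delta_2^2/(q_1^2\rho)$. Therefore
\begin{equation}
\left[\frac{24(1+\rho)\delta_2}{q_1}\right]^2=6PR,\qquad
R\equiv139-27P .
\label{quartT}
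\end{equation}
We shall also need the identity
\begin{equation}
27(1+2\rho)^2+4R=583=11\cdot53 ,
\label{id}
\end{equation}
which shows in particular that $R\ne0$.

Consider first the prime $2$. If $q_1$ and $q_2$ have the same parity,
Eq.~(\ref{P}) gives $\ord_2P<0$. Then $\ord_2R=\ord_2P$, and
$\ord_2(6PR)$ is odd, contrary to Eq.~(\ref{quartT}). So the parities
are opposite, and $P=2u$ with $\ord_2u=0$. Now
$6PR/4=417u-162u^2\equiv u-2$ modulo $8$. An odd square is $1$ modulo
$8$, and hence
\begin{equation}
u\equiv3\pmod 8 .
\label{mod8}
\end{equation}

Next take any prime $p\ne2,3,139$. If $\ord_pP<0$, then
$\ord_pP=2\,\ord_p\rho$ is even. If $\ord_pP>0$, then $\ord_pR=0$, and
$\ord_pP$ is even by Eq.~(\ref{quartT}). It follows that $u$ is a
square times $D\in\{1,3,139,417\}$. Equation (\ref{mod8}) leaves $D=3$
and $D=139$, and Eq.~(\ref{quartT}) makes $R$ a square times $3D$.
\begin{itemize}
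\item If $D=3$, Eq.~(\ref{id}) takes the form $583=x^2+3y^2$. Since
$-3$ is not a square modulo $11$, this contradicts (iii).
\item If $D=139$, it takes the form $583=3(x^2+139y^2)$. By (iii), the
right side has odd $\ord_3$, whereas $\ord_3\,583=0$.
\end{itemize}
This proves $N\ge8$. The obstruction is arithmetic. For example,
$k=1$, $q=2$ and $d=\sqrt{255}/24$ solve Eq.~(\ref{quartD}) over the
reals.

\medskip\noindent{\bf Step 4: fractional lepton numbers.}
A completion of type T contains $L=-3/4$. For type D we show that some
lepton number has a denominator divisible by $3$.

Suppose not. Each $L$ then has a residue $\epsilon\in\{0,\pm1\}$
modulo $3$, and $L^3\equiv\epsilon$ modulo $9$. The residues of the
doublets cancel, because their lepton numbers add up to $-3$. By
Eq.~(\ref{e}), the four singlet residues add up to $-3$ modulo $9$, so
they are $(-1,-1,-1,0)$.

By (i), the singlets form pairs of hypercharge $\pm q_1$ and
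$\pm q_2$. Label them so that the zero residue lies in the second
pair, and let $s_1,s_2$ be the sums of their lepton numbers. Modulo
$3$, Eq.~(\ref{c}) gives $q_2\equiv0$. Equation (\ref{b}) reads
\[
q_1^2s_1+q_2^2s_2=\tfrac32(1+k^2),
\]
and $s_1\equiv1$ then gives $q_1\equiv0$. The left side now has
$\ord_3\ge2$, while the right side has $\ord_3=1$. This contradiction
completes the proof of the theorem.

\medskip
Two restricted problems are settled as well. First, with integer
lepton numbers the minimum is exactly nine. An example, in the
notation $(n,Y,L)$, is $(2,\frac12,-2)$, $(2,-\frac12,-1)$, $(1,1,1)$,
$(1,-1,2)$, $(1,0,2)$ and two copies of $(1,0,-1)$. It is a solution
of Ref.~\cite{dfw} with a vector-like neutral pair removed.

Second, nine is also the minimum if three right-handed neutrinos
$(1,0,-1)$ are required, so Ref.~\cite{fp} is optimal in that class.
In type D the fourth singlet would be neutral too, and Eq.~(\ref{b})
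would fail. In type T the other two singlets would have $Y=\pm q$ and
total lepton number $9/4$, and Eq.~(\ref{b}) would give $q^2=2/3$.

We now classify the $N=8$ completions in which all electric charges
are $0$ or $\pm1$. Equations (\ref{b}) and (\ref{f}) require one or
two pairs of charged singlets. Type D with only one pair is
impossible. Its two neutral singlets would have opposite $L$ by
Eqs.~(\ref{b}) and (\ref{d}), and removing them would leave a
completion with $N=6$.

When there are two pairs, write the lepton numbers of the $Y=+1$ and
$Y=-1$ singlets as
\begin{equation}
y_{1,2}=\frac{s+h\pm(f+r)}4,\qquad z_{1,2}=\frac{s-h\pm(f-r)}4 .
\end{equation}
Their sum is $s$, and
\[
\sum_i(y_i^2-z_i^2)=\frac{sh+fr}2,\qquad
\sum_i(y_i^3+z_i^3)=\frac{s^3+3s(h^2+f^2+r^2)+6hfr}{16}.
\]
Substitution in Eqs.~(\ref{b})--(\ref{e}) leaves exactly three
scenarios, and each of them occurs.
\begin{itemize}
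\item[A.] \emph{Two doublets and two charged pairs.} Here $s=3$ and
$h=2d-fr/3$, and the solutions are the rational points of
\begin{equation}
(9-f^2)(r^2-9)=36d^2+60 .
\label{surface}
\end{equation}
Table~\ref{tab:fields} corresponds to $(f,r,d)=(9,\frac73,\frac73)$.
There are infinitely many solutions, since $f=9$ gives the conic
$d^2+2r^2=49/3$, which has a rational point.
\item[B.] \emph{A triplet, two charged pairs and a neutral singlet.}
The neutral singlet has $L=-9/4$, and
$(s,f,r,h)=\frac32(1,\alpha,\beta,-\alpha\beta)$ with
$(1-\alpha^2)(\beta^2-1)=376/27$. One solution is $\alpha=241/266$,
$\beta=5191/585$.
\item[C.] \emph{A triplet, one charged pair and three neutral
singlets.} Both charged singlets have $L=3/4$. The neutral ones obey
$\sum L=-9/4$ and $\sum L^3=-165/64$. One solution is
$L=-(1053,\,451,\,278)/792$.
\end{itemize}

From here on we study scenario A, which uses only the representations
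of the SM leptons. For the fields of Table~\ref{tab:fields}, the most
general leptonic Yukawa couplings are
\begin{align}
-{\cal L}_{Y}={}&H^\dagger\ell\,Y_e\,e^c
+y_\Psi\phi_3\Psi\Psi^c+y_F\phi_3FF^c+y_E\phi_6^*EE^c
+\tfrac12\,\ell^Ti\sigma_2\Delta Y_\Delta\ell\nonumber\\
&+\kappa_\Psi^i\chi_1^*\ell_i\Psi^c+\kappa_F^i\chi_2Fe_i^c
+\kappa_E^i\phi_2^*Ee_i^c+{\rm h.c.}
\label{yuk}
\end{align}
The first line gives masses to all the fermions. The second line lets
the new ones decay.

\section{Neutrino masses}

We use the seesaw of Ref.~\cite{chao}, in which the usual
$HH\Delta^\dagger$ coupling is generated by a singlet of charge $2$.
In scenario A this largely fixes the Higgs sector. Suppose that the
new fermions pair up among themselves at tree level, through singlets
of integer charge. Then at least three Higgs singlets are needed, and
if there are exactly three, their charges are $2$, $3$ and $6$ up to
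sign.

To see this, note that the doublet mass requires charge $3$. The two
singlet mass terms have charges $(3\pm f)/2$, with a suitable
labeling, so $f$ is an odd integer. Equation (\ref{surface}) excludes
$f=\pm3$. Written as $(6d)^2+(f^2-9)r^2=9f^2-141$, it also excludes
every $f$ prime to $3$, by (iii). Hence $|f|=9,15,21,\dots$. The first
value needs charges $3$ and $6$. Each of the others needs two distinct
charges of magnitude at least $6$, which makes four singlets in all.

The renormalizable scalar potential is
\begin{align}
V=V_0-\Big[&\mu\,\phi_3^2\phi_6^*+\lambda\,\phi_2^3\phi_6^*
+\lambda_\Delta\phi_2^*H^Ti\sigma_2\Delta^\dagger H
+\mu_1\chi_1\chi_2\phi_2^*+\mu_2\chi_1^2\chi_2^*\nonumber\\
&+\lambda_1\chi_1^3\phi_2^*+\lambda_2\chi_1^*\chi_2^2\phi_2^*
+{\rm h.c.}\Big],
\label{pot}
\end{align}
where $V_0$ contains the terms invariant under a separate rephasing of
each field. We choose $V_0$ with positive quartic terms and a minimum
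at $|H|=v/\sqrt2$, $|\phi_n|=v_n/\sqrt2$, where $\Delta$ and
$\chi_{1,2}$ vanish and have positive squared masses. We take the
bracket to be a small perturbation. It has no term linear in the
$\chi$ fields, so $\langle\chi_{1,2}\rangle=0$ persists.

We may take $\mu,\lambda>0$. The phases $\theta_n$ of the singlets are
then fixed by $\theta_6=2\theta_3=3\theta_2$ modulo $2\pi$. Every
solution has the form $\theta_n=n(\theta_3-\theta_2)$, so the minima
make up a single gauge orbit. One phase is absorbed by the $Z'$ and
the other two are massive. There is thus no Majoron, and there are no
degenerate vacua to be separated by stable domain walls. The new masses
are
\begin{equation}
M_{Z'}^2=g_L^2\,(4v_2^2+9v_3^2+36v_6^2),\qquad
M_{\Psi,F}=\frac{y_{\Psi,F}\,v_3}{\sqrt2},\qquad
M_E\simeq\frac{y_Ev_6}{\sqrt2},
\end{equation}
where $g_L$ is the $U(1)_L$ coupling and the triplet contribution is
neglected.

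For a triplet mass $M_\Delta\gg v$, minimizing in $\Delta$ gives, up
to an overall phase,
\begin{equation}
M_\nu=Y_\Delta\langle\Delta^0\rangle
=Y_\Delta\,\frac{\lambda_\Delta v_2v^2}{2\sqrt2\,M_\Delta^2}.
\end{equation}
Since $Y_\Delta$ is an arbitrary complex symmetric matrix, any three
Majorana masses and any mixing matrix can be reproduced. For
$v_2=200$~GeV and $M_\Delta=10^7$~GeV, the choice
$Y_\Delta\lambda_\Delta\sim10^{-3}$ gives $M_\nu\sim0.04$~eV. The only
other neutral fermion is the heavy Dirac state in $\Psi$. Unlike the
Majorana model of Ref.~\cite{fp}, this one has no light sterile
neutrinos.

\section{Electroweak precision constraints}

This section and the next give leading-order estimates, which play no
part in the theorem. As a reference point we take $v_3=v_6=4$~TeV,
$v_2=200$~GeV, $g_L=0.1$ and $y_{\Psi,F,E}=0.7$. The new fermions then
lie near $2$~TeV, and $M_{Z'}\simeq2.7$~TeV.

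In Ref.~\cite{chao} the new doublets take their masses from $H$, and
each adds about $1/(6\pi)$ to the oblique parameter $S$ \cite{pt},
however heavy it is. Here $H$ does not appear in any Yukawa coupling
of a new fermion. The doublet is vector-like and degenerate at tree
level, so that at one loop
\begin{equation}
\Delta S_{\rm fermions}=\Delta T_{\rm fermions}=0
\end{equation}
up to the mixing induced by $\kappa_E$. That coupling mixes $e_i^c$
with $E^c$, which has the same SM quantum numbers, by the angle
$\kappa_E^iv_2/(y_Ev_6)$. The left-handed mixing is smaller by a
further factor $m_i/M_E$. Charged-lepton flavor violation from the new
fermions vanishes with the couplings $\kappa$. These can be small,
since their only task is to allow decays.

The reference point has $M_{Z'}/g_L\simeq27$~TeV, well above the LEP
contact-interaction limits of $5$--$10$~TeV \cite{cddt,stv}. The $Z'$
contribution to the muon magnetic moment is negligible:
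\begin{equation}
\Delta a_\mu=\frac{g_L^2m_\mu^2}{12\pi^2M_{Z'}^2}\simeq1\times10^{-13}.
\end{equation}

The larger charges do not spoil the perturbativity of $g_L$.
Neglecting kinetic mixing, the one-loop coefficient in
$16\pi^2\,dg_L/d\ln Q=b\,g_L^3$ is
\[
b=\frac23\cdot\frac{146}3+\frac13\cdot\frac{569}9=\frac{1445}{27}.
\]
The Landau pole lies above the Planck scale for
$g_L({\rm TeV})\lesssim0.19$.

\section{Dark matter}

The theorem has a consequence that does not depend on the details of
the model. Take any completion with $N=8$, and suppose that every
scalar with a vacuum expectation value has integer $L$. The gauge
transformation $e^{2\pi iL}$ then preserves the vacuum and acts
trivially on the SM. It acts nontrivially on at least one new fermion.
The lightest particle on which it acts nontrivially is therefore
stable.

In our model this transformation generates the $Z_3$ of
Table~\ref{tab:fields}. As a gauge symmetry, it is respected by
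operators of every dimension. The fermions that carry it are poor dark
matter candidates, since $F$ is charged and the neutral part of $\Psi$
scatters through the $Z$. This is why we included $\chi_1$ and
$\chi_2$. The term $\mu_1$ mixes $\chi_1$ with $\chi_2^*$, and we take
the lighter eigenstate $\chi$ to be the lightest particle with $Z_3$
charge.

The couplings in Eq.~(\ref{yuk}) then allow $\Psi\to\ell\chi^*$,
$F\to e\chi$, and the decay of $E$ to a SM lepton and a boson. No new
charged particle is stable. The terms $\mu_2$, $\lambda_1$ and
$\lambda_2$ break the accidental dark $U(1)$ to $Z_3$.

A simple way to obtain the relic abundance is secluded annihilation
\cite{prv} through the term $\lambda_\chi|\chi|^2|\phi_2|^2$ in $V_0$.
Because $\phi_2$ does not set the masses of the heavy fermions, $v_2$
may be well below $m_\chi$. For $\lambda\sim10^{-2}$, both real
components of $\phi_2$ can have masses of order $v_2$. We assume that
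the Higgs portal and $\kappa_E$ keep them in equilibrium at freeze-out
and let them decay before nucleosynthesis. When this channel
dominates,
\begin{equation}
\langle\sigma v\rangle_{\chi\chi^*\to\phi_2\phi_2^*}
=\frac{\lambda_\chi^2}{32\pi m_\chi^2}
\left[1+O\!\left(\frac{v_2^2}{m_\chi^2}\right)\right].
\end{equation}
A thermal relic that differs from its antiparticle needs
$\langle\sigma v\rangle\simeq4.4\times10^{-26}\,{\rm cm^3/s}$
\cite{sdb}. Hence
\begin{equation}
\Omega_\chi h^2\simeq0.12\left(\frac{0.62}{\lambda_\chi}\right)^2
\left(\frac{m_\chi}{1~{\rm TeV}}\right)^2 .
\end{equation}

Scattering on nuclei is controlled by other couplings. Let
$\lambda_{\rm eff}$ be the effective coefficient of $|\chi|^2|H|^2$,
including scalar mixing, and let $\varepsilon$ be the kinetic mixing
of the $Z'$ with the photon. For $\chi\simeq\chi_1$, the separate
contributions are
\begin{equation}
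\sigma_h=\frac{\lambda_{\rm eff}^2f_N^2m_N^4}{4\pi m_h^4m_\chi^2},
\qquad
\sigma_{Z'}=\frac{m_N^2}{\pi}
\left(\frac{2\,e\,\varepsilon\,g_L}{3M_{Z'}^2}\right)^2,
\end{equation}
with $f_N\simeq0.3$. At the reference point, take $m_\chi=1$~TeV and
$\lambda_{\rm eff}=\varepsilon=10^{-2}$. The two cross sections are
then about $10^{-48}\,{\rm cm}^2$ and $10^{-49}\,{\rm cm}^2$. The LZ
limit of Ref.~\cite{lz} at this mass is a few times
$10^{-47}\,{\rm cm}^2$.

\section{Conclusions}

Gauging lepton number takes exactly eight new Weyl fermions, one fewer
than in the smallest earlier construction. The lower bound holds for
arbitrary representations, given rational lepton numbers and integer
electric charges for colorless fermions. Without multiply charged
particles there are exactly three minimal fermion contents. Every
minimal solution contains a fractional lepton number, and so implies a
stable particle whenever the Higgs charges are integers.

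The solution with one vector-like doublet and two vector-like charged
singlets gives a renormalizable theory with three light Majorana
neutrinos. It has no Majoron, no stable charged relic and no imposed
discrete symmetry.

The optimality we have proved concerns the number of Weyl fermions.
The solution also lowers the number of multiplets from seven to six,
but we have not shown that six is the least possible once large
representations are allowed. Its scalar sector is larger than that of
Ref.~\cite{fp}. The relic abundance and the experimental constraints
have been estimated only at leading order, at one reference point.

\end{document}
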